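# Multiplicity of free and prescribed mass solutions for nonlocal equations: a short proof by dilations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study fractional Schrödinger and Choquard equations with general nonlinearities of Berestycki–Lions type, and give a single short proof of the multiplicity theorems in M. Gallo's thesis. We compose the energy with a spatial dilation that fixes the mass or the Pohozaev relation. The critical points of the resulting functional satisfy the Pohozaev identity automatically, and an elementary genus argument detects them. For odd Choquard nonlinearities, one application of the Cauchy–Schwarz inequality replaces the construction by annuli and removes a monotonicity-type assumption.

## 1. Standing waves: free and prescribed mass

Let $N\ge2$, $s\in(0,1]$ and $N>2s$. We look for radial weak solutions $u\in H^s(\mathbb R^N)$ of
$$(-\Delta)^su+\mu u=g(u)\quad\text{in }\mathbb R^N \tag{1.1}$$
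and of
$$(-\Delta)^su+\mu u=(I_\alpha*F(u))f(u)\quad\text{in }\mathbb R^N, \tag{1.2}$$
where $f=F'$ and $I_\alpha$ is the Riesz potential of order $\alpha\in(0,N)$. These equations govern standing waves with long-range dispersion or self-interaction. In the *unconstrained* problem the frequency $\mu>0$ is given. In the *constrained* problem the mass $\int u^2=m>0$ is given and $\mu>0$ is unknown.

To treat both equations together, we put $\alpha=0$ for (1.1) and define
$$\sigma:=\frac{\alpha+2s}{N},\qquad q:=\frac{N+\alpha}{N},\qquad p:=1+\sigma,\qquad q^*:=\frac{N+\alpha}{N-2s}.$$
For (1.1), with $G(t):=\int_0^tg$, we consider the conditions

- **(g1)** $g\in C(\mathbb R)$ and $g(t)/t\to0$ as $t\to0$;
- **(g2)** $g(t)/|t|^{1+4s/N}\to0$ as $|t|\to\infty$;
- **(g3)** $G(t_0)>0$ for some $t_0>0$;
- **(g4)** $G(t)/|t|^{2+4s/N}\to+\infty$ as $t\to0$;
- **(g5)** $g$ is odd.

For (1.2) we consider

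- **(F1)** $F\in C^1(\mathbb R)$;
- **(F2)** $|tf(t)|\le C(|t|^q+|t|^{q^*})$;
- **(F3)** $F(t)/|t|^q\to0$ as $t\to0$, and $F(t)/|t|^{q^*}\to0$ as $|t|\to\infty$;
- **(F4)** $F(t_0)\ne0$ for some $t_0\neq0$;
- **(F5)** $F$ is odd or even;
- **(CF3)** $F(t)/|t|^p\to0$ as $|t|\to\infty$;
- **(CF4)** $|F(t)|/|t|^p\to+\infty$ as $t\to0$.

We write $A(u):=\|(-\Delta)^{s/2}u\|_2^2$, $B(u):=\|u\|_2^2$, $\mathcal D(h,k):=\int(I_\alpha*h)k$, and
$$\Phi(u):=\int G(u)\ \text{ for (1.1)},\qquad \Phi(u):=\tfrac12\mathcal D(F(u),F(u))\ \text{ for (1.2)}.$$
The energies are $\mathcal L:=\frac12A-\Phi$ and $\mathcal J_\mu:=\mathcal L+\frac\mu2B$. The Pohozaev identity reads
$$\mathcal P_\mu(u):=\frac{N-2s}2A(u)+\frac{N\mu}2B(u)-(N+\alpha)\Phi(u)=0. \tag{1.3}$$

**Theorem 1.1 (prescribed mass).** *Consider (1.1) under (g1)–(g3) and (g5), or (1.2) under (F1)–(F5) and (CF3).*

*(i) For each $k\ge1$ there is $m_k\ge0$ such that, for $m>m_k$, there are at least $k$ distinct pairs $(\mu_j,\pm u_j)$ of radial solutions with $\mu_j>0$, $B(u_j)=m$ and $\mathcal L(u_j)<0$, all satisfying (1.3).*

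*(ii) If (g4), respectively (CF4), also holds, then $m_k=0$ for all $k$. For every $m>0$ there is a sequence of such solutions with $0>\mathcal L(u_n)\to0$.*

**Theorem 1.2 (free mass).** *Assume (F1)–(F5) and let $\mu>0$. Then (1.2) has a sequence of radial solutions $u_n$ satisfying (1.3) and $\mathcal J_\mu(u_n)\to+\infty$.*

These statements contain the multiplicity results of the thesis [Gal, Theorems 2.1.3, 3.1.2, 3.1.5], which come from [CGT1, CGT2]. They also contain the doubly nonlocal versions [CGT3, Theorems 1.2, 1.3]. The results of [Gal] on qualitative properties and semiclassical concentration are separate, and we do not treat them.

**Remark 1.3.** For (1.2), the cited versions of Theorem 1.1 assume (F2) with $p$ in place of $q^*$, which we do not need. For odd $F$, their part (ii) also assumes
$$\sup_{0<t\le\delta_0,\ 0\le h\le1}\frac{F(ht)}{F(t)}<\infty\quad\text{for some }\delta_0>0. \tag{1.4}$$
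This is a real restriction. Take $q<\beta_1<\beta_2<p$ and an odd $F\in C^1_c(\mathbb R)$ equal to $t^{\beta_1}(1+\sin\log t)+t^{\beta_2}$ on $(0,1]$. All the other assumptions hold, but $F(e^{-\pi}t)/F(t)\to\infty$ along $t=e^{-\pi/2-2\pi n}$.

The proofs in [Gal, CGT1–CGT3] develop the Lagrangian approach of Hirata and Tanaka [HT]. They use the asymptotics of symmetric mountain pass values as $\mu$ varies, a Palais–Smale–Pohozaev condition, and a deformation in an augmented space. Their odd paths come from Berestycki and Lions [BL] for (1.1). For odd $F$ and arbitrary mass, they come from thin annuli and sharp estimates of the Riesz kernel.

For (1.1) with $s=1$, Jeanjean and Lu [JL1] gave a shorter proof by genus theory on the $L^2$-sphere, and this is the closest precedent for ours. To transfer it directly one must control the sign of the multiplier. The usual tool is the Pohozaev identity for arbitrary weak solutions, which is not available in the present generality (see [Gal, Section 2.2]).

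We avoid this obstacle by moving each function to the sphere through the dilation $u(\cdot/\tau)$. The multiplier then has an explicit formula, and that formula is (1.3). Composing an energy with a projection along scaling orbits is a known device. It is used for Pohozaev sets by Bartsch and Soave [BS], Jeanjean and Lu [JL2], and Mederski [Med], and Sections 4 and 6 are indebted to these works. What we add is its use for the mass constraint in this setting, the explicit odd families of Section 3, and the duality estimate that removes (1.4).

The paper is organized as follows. Section 2 contains the preliminaries, Section 3 the geometry, and Section 4 the genus argument. The two theorems are proved in Sections 5 and 6.

## 2. Some facts about the functionals

Let $X$ be the radial subspace of $H^s(\mathbb R^N)$, with $\|u\|^2=A(u)+B(u)$, and let $2^*_s:=2N/(N-2s)$. Put $u_\tau:=u(\cdot/\tau)$. The map $(\tau,u)\mapsto u_\tau$ is continuous from $(0,\infty)\times X$ to $X$, and
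$$A(u_\tau)=\tau^{N-2s}A(u),\qquad B(u_\tau)=\tau^NB(u),\qquad\Phi(u_\tau)=\tau^{N+\alpha}\Phi(u). \tag{2.1}$$

We use the following classical facts.

- For $2\le r\le2_s^*$, the Gagliardo–Nirenberg inequality gives $\|u\|_r^r\le CA(u)^{\vartheta}B(u)^{r/2-\vartheta}$, with $\vartheta=N(r-2)/(4s)$.
- The embedding $X\subset L^r$ is compact for $2<r<2^*_s$ [Lio].
- For $\alpha>0$ and $\rho:=2N/(N+\alpha)\in(1,2)$, the Hardy–Littlewood–Sobolev inequality gives $|\mathcal D(h,k)|\le C\|h\|_\rho\|k\|_\rho$ [LL, Theorem 4.3].
- For Schwartz functions, $\mathcal D(h,h)=\int|\xi|^{-\alpha}|\widehat h|^2$ [Ste, Chapter V, §1].

The last formula and the Cauchy–Schwarz inequality yield
$$\Big(\int h\varphi\Big)^2\le\mathcal D(h,h)\,\|(-\Delta)^{\alpha/4}\varphi\|_2^2\qquad\text{for }h\in C_c(\mathbb R^N),\ \varphi\in C_c^\infty(\mathbb R^N). \tag{2.2}$$
Indeed, this holds for smooth $h$, and both sides pass to the limit under mollification.

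Under (F1)–(F3), Hölder's inequality gives
$$\|F(u)\|_\rho\le C(\|u\|^q+\|u\|^{q^*}),\qquad\|f(u)v\|_\rho\le C(\|u\|^{q-1}+\|u\|^{q^*-1})\|v\|. \tag{2.3}$$
As usual, under the assumptions of either theorem, $\Phi$ is even and of class $C^1$. Its derivative $\Phi'(u)v$ equals $\int g(u)v$ or $\mathcal D(F(u),f(u)v)$, and is bounded on bounded sets. By symmetric criticality [Pal], critical points of $\mathcal J_\mu$ on $X$ are weak solutions.

**Lemma 2.1.** *Under the assumptions of either theorem, let $\mu>0$. Every bounded sequence in $X$ with $\mathcal J_\mu'(u_n)\to0$ has a convergent subsequence.*

**Proof.** Put $r=2+4s/N$. Along a subsequence, $u_n\to u$ weakly in $X$, strongly in $L^r$ and almost everywhere, with $|u_n|\le w\in L^r$. Set $v_n=u_n-u$. Weak convergence gives
$$A(v_n)+\mu B(v_n)=\mathcal J_\mu'(u_n)v_n+\Phi'(u_n)v_n+o(1),$$
so it suffices to show that $\Phi'(u_n)v_n\to0$.

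For (1.1) this follows from $|g(t)|\le\varepsilon|t|+C_\varepsilon|t|^{r-1}$, with $\varepsilon>0$ arbitrary.

For (1.2), condition (F3) gives $|F(t)|^\rho\le\varepsilon\psi(t)+C_\varepsilon|t|^r$, where $\psi(t)=t^2+|t|^{2^*_s}$. Hence
$$\Big(|F(u_n)-F(u)|^\rho-4\varepsilon\psi(u_n)-4\varepsilon\psi(u)\Big)_+\le8C_\varepsilon w^r.$$
Dominated convergence gives $\limsup\|F(u_n)-F(u)\|_\rho^\rho\le C\varepsilon$, so $F(u_n)\to F(u)$ in $L^\rho$. The functions $f(u_n)v_n$ are bounded in $L^\rho$ by (2.3) and tend to zero almost everywhere. They therefore tend to zero weakly in $L^\rho$, and $\mathcal D(F(u_n),f(u_n)v_n)\to0$. ∎

**Lemma 2.2.** *Under the assumptions of Theorem 1.1, $\mathcal L\ge\frac14A-C_m$ on $\mathcal S_m:=\{u\in X:B(u)=m\}$.*

**Proof.** Let $H=|G|$ for (1.1) and $H=|F|^\rho$ for (1.2). In both cases
$$|\Phi(u)|\le C\Big(\int H(u)\Big)^q,\qquad H(t)\le C_\varepsilon t^2+\varepsilon|t|^{2+4s/(N+\alpha)}.$$
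For this last exponent, $\vartheta=1/q$ in the Gagliardo–Nirenberg inequality. Thus $|\Phi|\le C_{m,\varepsilon}+C_m\varepsilon^qA$ on $\mathcal S_m$, and we take $\varepsilon$ small. ∎

## 3. Odd families: even and odd nonlinearities

The genus of a closed symmetric set $K\subset X\setminus\{0\}$ is the least $k$ for which there is an odd continuous map $K\to\mathbb R^k\setminus\{0\}$, with $\operatorname{genus}\emptyset=0$. We use its standard properties [Rab, Chapter 7]:

- It is subadditive and does not decrease under odd continuous maps.
- The unit sphere of a $k$-dimensional space has genus $k$.
- A set of genus at least $2$ is infinite.
- A compact set has finite genus, shared by a closed symmetric neighborhood.

For an open symmetric set $U\subset X\setminus\{0\}$, let $\Gamma_k(U)$ be the family of its compact symmetric subsets of genus at least $k$. On $U_+:=\{\Phi>0\}$ we consider a quotient of the type introduced by Weinstein [Wei]:
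$$W(u):=\frac{A(u)B(u)^\sigma}{2\Phi(u)}.$$

**Proposition 3.1.** *Under the assumptions of either theorem, $\Gamma_k(U_+)\ne\emptyset$ for every $k$. If (g4), respectively (CF4), also holds, then $\inf_{K\in\Gamma_k(U_+)}\max_KW=0$.*

**Proof.** Fix a radial $\zeta\in C_c^\infty(\mathbb R^N)$ that is positive for $|x|<1$ and zero elsewhere. Let
$$Q:=\Big\{v\in\operatorname{span}\{\zeta,|x|^2\zeta,\dots,|x|^{2k-2}\zeta\}:\ \|v\|_\infty=1\Big\}.$$
This set is compact and has genus $k$. Each $v\in Q$ is nonzero almost everywhere in the unit ball.

**Step 1:** *A set on which $\Phi>0$.*

For (1.1), consider the odd continuous map $v\mapsto t_0\tanh(\lambda v)$ from $Q$ to $X$. Suppose $\lambda_n\to\infty$ and $v_n\to v$ in $Q$. Since $G$ is even, $G(t_0\tanh(\lambda_nv_n))\to G(t_0)$ boundedly and almost everywhere in the unit ball, while it vanishes outside. So the integrals have a positive limit. By compactness of $Q$, the image of the map lies in $U_+$ for large $\lambda$.

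For (1.2), each $v\in Q$ takes one of the values $\pm1$. Thus $F(t_0v)\not\equiv0$ by (F4) and (F5), and (2.2) gives $\Phi(t_0v)>0$. Hence $t_0Q\subset U_+$. (Positivity of $\mathcal D$ is used similarly in [Gal, CGT3].)

**Step 2:** *Small amplitudes.*

For $v\in Q$ and $\theta>0$ we have $A(\theta v)B(\theta v)^\sigma\le C\theta^{2p}$. So it suffices to prove
$$\theta^{-2p}\min_{v\in Q}\Phi(\theta v)\to+\infty\quad\text{as }\theta\to0^+. \tag{3.1}$$

For (1.1), $2p=2+4s/N$, and (3.1) is immediate from (g4).

For (1.2), condition (CF4) forces $F$ to have constant sign on some interval $(0,\delta)$. Replacing $F$ by $-F$ leaves $\Phi$ unchanged, so we may assume
$$\omega(\theta):=\inf_{0<t\le\theta}F(t)/t^p\to+\infty\quad\text{as }\theta\to0^+.$$
Choose $\varphi=v$ if $F$ is odd, and $\varphi=v^2$ if $F$ is even. Since $|v|\le1$, in both cases and for small $\theta$ we have the pointwise bound
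$$F(\theta v)\varphi\ge\omega(\theta)\theta^p|v|^{p+2}.$$
As $v$ varies in $Q$, the functions $\varphi$ form a bounded subset of a finite-dimensional subspace of $C_c^\infty$. Therefore (2.2) gives
$$2\Phi(\theta v)\ge\omega(\theta)^2\theta^{2p}\,\frac{\big(\int|v|^{p+2}\big)^2}{\|(-\Delta)^{\alpha/4}\varphi\|_2^2}\ge\kappa\,\omega(\theta)^2\theta^{2p},$$
with $\kappa>0$ independent of $v$ and $\theta$. This proves (3.1). ∎

## 4. Genus and deformation near a cross-section

Our functionals will be invariant under dilations, so they cannot satisfy the usual Palais–Smale condition. It is enough to have this condition near a set that meets every orbit. The proof is the classical deformation argument (compare [Wil, Lemmas 2.3 and 3.1]), preceded by a projection onto that set.

**Proposition 4.1.** *Let $U\subset X\setminus\{0\}$ be open and symmetric, $E\in C^1(U)$ even, $\Sigma\subset U$ symmetric, and $b\in\mathbb R\cup\{+\infty\}$. Write $\Sigma^c:=\Sigma\cap\{E\le c\}$ and assume:*

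*(a) there is an odd continuous map $\pi:U\to\Sigma$ with $E\circ\pi=E$;*

*(b) $E$ is bounded below on $\Sigma$, and each $\Sigma^c$ has positive distance from $X\setminus U$;*

*(c) if $c<b$ and $u_n\in U$ satisfy $\operatorname{dist}(u_n,\Sigma^{c+1})\to0$, $E(u_n)\to c$ and $E'(u_n)\to0$, then a subsequence converges to a point of $\Sigma$.*

*Set $c_k:=\inf_{K\in\Gamma_k(U)}\max_KE$. If $c_k<b$, then $\Sigma$ contains a critical point of $E$ at level $c_k$, and at least $k$ pairs of critical points with $E\le c_k$. If $c_k<b$ for all $k$, then $c_k\to b$.*

**Proof.** Fix $c<b$. By (c), the set $Z:=\{u\in\Sigma:E(u)=c,\ E'(u)=0\}$ is compact. Let $\ell:=\operatorname{genus}Z<\infty$, and choose an open symmetric $O\supset Z$ whose closure has genus $\ell$. If $Z$ is empty, take $O=\emptyset$. Put $S:=\Sigma^{c+1}\setminus O$.

**Step 1:** *Deformation of $S$.*

There is $\delta\in(0,1)$ such that $T:=\{u:\operatorname{dist}(u,S)\le\delta\}\subset U$ and
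$$\|E'(u)\|\ge\delta\qquad\text{for }u\in T\text{ with }|E(u)-c|\le\delta.$$
The inclusion follows from (b). If the inequality failed for all small $\delta$, then (c) would produce a point of $Z\cap\overline S$, which is empty.

Let $\varepsilon=\delta^2/4$. Take a Lipschitz function $\chi:\mathbb R\to[0,1]$, supported in $(c-\delta,c+\delta)$ and equal to $1$ on $[c-\varepsilon,c+\varepsilon]$. On $\{E'\ne0\}$ take an odd, locally Lipschitz pseudo-gradient field $V$, normalized so that $\|V\|\le1$ and $E'(u)V(u)\ge\frac12\|E'(u)\|$ (see [Rab, Appendix A]).

The field $-\chi(E)V$, extended by zero where $\chi(E)=0$, is locally Lipschitz on a neighborhood of the closed set $T$. Its trajectories from $S$ have speed at most $1$, so they exist and remain in $T$ up to time $\delta$. The time-$\delta$ map $\eta:S\to U$ is odd and continuous. Along a trajectory $E$ is nonincreasing, and it decreases at rate at least $\delta/2$ while $|E-c|\le\varepsilon$. Since $\delta^2/2=2\varepsilon$,
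$$u\in S,\quad E(u)\le c+\varepsilon\quad\Longrightarrow\quad E(\eta(u))\le c-\varepsilon.$$

**Step 2:** *For every $j\ge1$,*
$$c_{j+\ell}<c+\varepsilon\quad\Longrightarrow\quad c_j\le c-\varepsilon. \tag{4.1}$$

Take $K\in\Gamma_{j+\ell}(U)$ with $\max_KE<c+\varepsilon$. By (a), $K':=\pi(K)\setminus O$ is a compact symmetric subset of $S\cap\{E\le c+\varepsilon\}$. Its genus is at least $j$ by subadditivity. Thus $\eta(K')\in\Gamma_j(U)$, and $E\le c-\varepsilon$ on this set.

**Step 3:** *Conclusion.*

The sequence $(c_j)$ is nondecreasing, and it is bounded below by (a) and (b). If $c_j=\dots=c_{j+i}=c<b$ with $i\ge0$, then (4.1) forces $\ell\ge i+1$. So each $c_j<b$ is a critical value, and a repeated value carries infinitely many critical points in $\Sigma$. This gives the $k$ pairs.

Finally, if $c_j\to c<b$, then (4.1) gives $c_j\le c-\varepsilon$ for all $j$, a contradiction. ∎

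## 5. The constrained problem: an explicit multiplier

**Proof of Theorem 1.1.** Take $U=X\setminus\{0\}$, $\Sigma=\mathcal S_m$ and $b=0$, and define
$$\tau=\tau(u):=\Big(\frac m{B(u)}\Big)^{1/N},\qquad\pi(u):=u_{\tau(u)}\in\mathcal S_m,\qquad E:=\mathcal L\circ\pi.$$

**Step 1:** *Critical points of $E$.*

Although $\pi$ is only continuous, (2.1) gives
$$E=\tfrac12\tau^{N-2s}A-\tau^{N+\alpha}\Phi,$$
which is of class $C^1$. Since $\tau'=-\tau B'/(NB)$, we find
$$E'=\tfrac12\tau^{N-2s}A'+\tfrac12\nu B'-\tau^{N+\alpha}\Phi', \tag{5.1}$$
where the scalar $\nu=\nu(u)$ is given by
$$\begin{aligned}NB\,\nu&=2(N+\alpha)\tau^{N+\alpha}\Phi-(N-2s)\tau^{N-2s}A\\&=(\alpha+2s)\tau^{N-2s}A-2(N+\alpha)E.\end{aligned} \tag{5.2}$$

On $\mathcal S_m$ we have $\tau=1$ and $E=\mathcal L$. So a critical point $u\in\mathcal S_m$ of $E$ solves the equation with $\mu=\nu(u)$. The first line of (5.2) is exactly the Pohozaev identity (1.3). The second line shows that $\mu>0$ if $\mathcal L(u)<0$.

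**Step 2:** *Compactness at negative levels.*

Condition (a) is clear. Condition (b) follows from Lemma 2.2 and the bound $\|u\|\ge\sqrt m$ on $\mathcal S_m$.

Let $(u_n)$ be as in (c), with $c<0$. The set $\Sigma^{c+1}$ is bounded by Lemma 2.2. Hence $(u_n)$ is bounded, $B(u_n)\to m$ and $\tau(u_n)\to1$. By (5.2), along a subsequence,
$$\nu(u_n)\to\mu\ge\frac{2(N+\alpha)|c|}{Nm}>0.$$
Since $A'$, $B'$ and $\Phi'$ are bounded on bounded sets, (5.1) gives $\mathcal J_\mu'(u_n)\to0$. By Lemma 2.1 a subsequence converges, and its limit lies in $\mathcal S_m$.

**Step 3:** *Negative minimax levels.*

For $u\in U_+$ we have $E(u)<0$ if and only if $W(u)<m^\sigma$. Define
$$m_k:=\Big(\inf_{K\in\Gamma_k(U_+)}\max_KW\Big)^{1/\sigma},$$
which is finite by Proposition 3.1. If $m>m_k$, then $c_k<0$, and Proposition 4.1 together with Step 1 proves (i).

Under (g4) or (CF4), Proposition 3.1 gives $m_k=0$ for every $k$. Then, for each $m>0$, all the $c_k$ are negative critical values, and $c_k\to0$. This proves (ii). ∎

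## 6. The unconstrained problem

**Proof of Theorem 1.2.** Take $U=U_+$, $b=+\infty$ and $\Sigma=\{u\ne0:\mathcal P_\mu(u)=0\}\subset U$.

**Step 1:** *Projection onto $\Sigma$.*

For $u\in U$, (2.1) gives
$$\tau\frac{d}{d\tau}\mathcal J_\mu(u_\tau)=\mathcal P_\mu(u_\tau)=\tau^{N+\alpha}\big(h_u(\tau)-(N+\alpha)\Phi(u)\big),$$
where
$$h_u(\tau):=\frac{N-2s}2A(u)\tau^{-\alpha-2s}+\frac{N\mu}2B(u)\tau^{-\alpha}.$$
The function $h_u$ decreases from $+\infty$ to $0$, with $h_u'<0$. So there is a unique $\tau(u)>0$ with $\pi(u):=u_{\tau(u)}\in\Sigma$, and $u\mapsto\tau(u)$ is even and $C^1$ by the implicit function theorem.

The functional $E:=\mathcal J_\mu\circ\pi$ satisfies (a), and it is $C^1$ by (2.1). The derivative with respect to the dilation parameter vanishes at $\tau=\tau(u)$, so
$$E'=\tfrac12\tau^{N-2s}A'+\tfrac\mu2\tau^NB'-\tau^{N+\alpha}\Phi'. \tag{6.1}$$
On $\Sigma$ we have $\tau=1$, $E=\mathcal J_\mu$ and $E'=\mathcal J_\mu'$. Critical points of $E$ in $\Sigma$ are therefore solutions satisfying (1.3).

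**Step 2:** *Compactness.*

On $\Sigma$, (1.3) and (2.3) give, for some $\kappa>0$,
$$E=\frac{(\alpha+2s)A+\alpha\mu B}{2(N+\alpha)},\qquad\kappa\|u\|^2\le\Phi(u)\le C(\|u\|^{2q}+\|u\|^{2q^*}).$$
Thus $E\ge0$ on $\Sigma$, and each $\Sigma^c$ is bounded. Since $q^*>q>1$, we also get $\inf_\Sigma\Phi>0$. As $\Phi$ is Lipschitz on bounded sets, (b) follows.

Let $(u_n)$ be as in (c). Then $(u_n)$ is bounded, $\mathcal P_\mu(u_n)\to0$ and $\liminf\Phi(u_n)>0$. Writing $\tau_n=\tau(u_n)$, we have
$$\frac{h_{u_n}(1)}{h_{u_n}(\tau_n)}=1+\frac{\mathcal P_\mu(u_n)}{(N+\alpha)\Phi(u_n)}\to1.$$
Because $\tau\mapsto\tau^\alpha h_u(\tau)$ is nonincreasing,
$$\alpha|\log\tau_n|\le\Big|\log\frac{h_{u_n}(1)}{h_{u_n}(\tau_n)}\Big|\to0.$$
Now (6.1) gives $\mathcal J_\mu'(u_n)\to0$. By Lemma 2.1 a subsequence converges, and its limit lies in $\Sigma$.

**Step 3:** *Conclusion.*

By Proposition 3.1, every $c_k$ is finite. Proposition 4.1 then provides solutions $u_k\in\Sigma$ with $\mathcal J_\mu(u_k)=c_k\to+\infty$. ∎
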